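\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Pl}{\mathrm{Pl}}
\DeclareMathOperator{\Hom}{Hom}

\title{Top wedge powers recognize matroids among all quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
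J.~and N.~Giansiracusa showed that a $d$-tensor $w$ over an idempotent semifield is a valuated matroid exactly when the $d^{\text{th}}$ wedge power of an associated quotient module $Q_w$ is free of rank one. We remove the assumption that the quotient comes from a tensor. If $Q$ is any quotient of dimension $d$, in a sense extending tropical rank, then its $d^{\text{th}}$ wedge power is cyclic, and it is free of rank one exactly when $Q$ is the module of a valuated matroid. Every nonzero linear form on the wedge power of degree $d-1$ is a valuated matroid, and this fails in degree $d-2$. We also compute the $d^{\text{th}}$ wedge power of every $Q_w$, give an integral criterion that does not mention dimension, and determine all idempotent semirings over which the original theorem holds.
\end{abstract}
\maketitle

\section{Introduction}

Valuated matroids were introduced by Dress and Wenzel \cite{DW} to axiomatize the valuations of the maximal minors of a matrix. In tropical geometry they are the Pl\"ucker vectors of tropical linear spaces \cite{Speyer}. These spaces are modules over an idempotent semifield, but they are very special ones, and it is natural to ask which part of linear algebra singles them out.

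J.~and N.~Giansiracusa \cite{GG} approached this question through an idempotent exterior algebra. They attach to each nonzero $d$-tensor $w$ a quotient $Q_w$ of a free module, and they prove that $w$ is a valuated matroid if and only if $\ext^d Q_w$ is free of rank one \cite[Theorem 6.1.1]{GG}; see \cite{GKMV} for a recent account. The quotient has to be of the form $Q_w$ from the outset. Indeed, \cite[Example 6.1.2]{GG} is a quotient whose last nonzero wedge power is free of rank one, although it comes from no valuated matroid.

In this paper we prove a criterion that applies to every quotient. An idempotent module has an intrinsic dimension, and its wedge powers may vanish before that degree is reached, which is what happens in the example just mentioned. When the top wedge power is taken in degree equal to the dimension, it recognizes the modules of valuated matroids with no further hypothesis.

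The modules $Q_w$ have been studied from several other directions. For ordinary matroids, Crowley, N.~Giansiracusa and Mundinger \cite{CGM} identified them with lattices of flats. Jun and Tolliver \cite{JT} characterized them, over totally ordered semifields, as the finitely generated atomic, semimodular and strongly torsion-free modules. This is the closest earlier result to ours, and Hirai \cite{Hirai} has a related lattice-theoretic one. In both, the exchange property enters as an axiom and wedge powers play no role. Jarra \cite{Jarra} extended the exterior algebra, and the description of Pl\"ucker vectors as tensors, to ordered blueprints. Finally, the idea of asking a module to have the least dimension that its incidence properties allow also underlies the definition of tropical linear series in \cite{TLS}.

\subsection{Summary of results}

Let $S$ be an idempotent semifield, such as the tropical numbers $\T$ or the Booleans $\B$; it need not be totally ordered. Let $V$ be free with basis $e_1,\dots,e_n$ and dual basis $x_1,\dots,x_n$. The Grassmann algebra $\ext Q$ of a quotient $V^\vee\twoheadrightarrow Q$ is its symmetric algebra modulo $x_i^2\sim0$.

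Call a finite family in a module \emph{irredundant} if omitting any member changes the sum. We define $\dim Q$ to be the largest size of an irredundant family in $Q\otimes_ST$, where $S\to T$ ranges over all homomorphisms to totally ordered idempotent semifields. This does not depend on the presentation of $Q$, and it has the following properties.
\begin{enumerate}
\item Over $\B$ it is the length of the lattice $Q$.
\item For the column span of a matrix over a totally ordered semifield, it is the tropical rank of the matrix.
\item For every nonzero $w\in\ext^dV$ we have $\dim Q_w\le d$.
\end{enumerate}

For a $d$-dimensional vector space, the exterior power of degree $d$ is a line and every alternating form of degree $d$ or $d-1$ is decomposable. Our main result says how much of this holds for idempotent modules.

\begin{theorem*}
Let $Q$ be any quotient of $V^\vee$ with $\dim Q\le d$. Then $\ext^kQ=0$ for $k>d$, and $\ext^dQ$ is cyclic. It is free of rank one if and only if $Q=Q_w$ for a tropical Pl\"ucker vector $w\in\ext^dV$. Moreover, every nonzero linear form on $\ext^{d-1}Q$ is a tropical Pl\"ucker vector.
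\end{theorem*}

The degrees are optimal over every $S$. Suppose that $\ext^kQ$ is free of rank one, with dual spanned by $u$. If $\dim Q=k$, then $u$ is a tropical Pl\"ucker vector and $Q=Q_u$. If $\dim Q=k+1$, the first conclusion holds and the second can fail. If $\dim Q=k+2$, the first can fail too. We prove three further results.
\begin{enumerate}
\item For every nonzero $w\in\ext^dV$, the module $\ext^dQ_w$ is the quotient of $S$ by the Pl\"ucker relations of $w$. A single nonzero linear form on $\ext^{d-1}Q_w$ already forces these relations to hold (Theorem \ref{thm:tensor}). This contains \cite[Theorem 6.1.1]{GG}.
\item For $1\le d\le n$, a quotient $Q$ comes from a tropical Pl\"ucker vector of rank $d$ if and only if all its integral models have $d^{\text{th}}$ wedge power free of rank one (Theorem \ref{thm:integral}). No assumption on $\dim Q$ is made here.
\item The original theorem holds over an idempotent semiring $R$ if and only if $Ra+\mathrm{Ann}(a^2)=R$ for all $a\in R$ (Theorem \ref{thm:base}).
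\end{enumerate}
Along the way we obtain, over every idempotent semifield, the duality between a tropical linear space and its quotient module that was conjectured in \cite[Remark 4.3.3 and \S4.4]{GG}.

\section{Preliminaries}

Here we recall the constructions of \cite{GG} and prove two lemmas on change of scalars. Semirings are commutative, and their identities are written $0$ and $1$. Throughout, $S$ is an idempotent semifield, but \S\S\ref{sec:wedge}--\ref{sec:circuits} apply to any idempotent semiring.

\subsection{Quotients and their wedge powers}\label{sec:wedge}

Every module is ordered by $m\le m'\Leftrightarrow m+m'=m'$. The sum is the least upper bound, and additive maps preserve the order. We write $M/m$ for the quotient of $M$ by the congruence generated by $m\sim0$. A module is \emph{cyclic} if it is generated by one element, possibly zero. Two quotients of $V^\vee$ are \emph{equal} if they are defined by the same congruence, and we view $Q^\vee=\Hom(Q,S)$ as a submodule of $V$. For $I\subset[n]$ we write $I+j$ and $I-j$ for adding and removing an element, $x_I$ for the wedge product of the $x_i$ with $i\in I$, and $t^I=\prod_{i\in I}t_i$.

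If $Q$ is defined by relations $f\sim g$, then $\ext^kQ$ is generated by the $x_I$ with $|I|=k$, subject to $f\wedge x_K\sim g\wedge x_K$ for $|K|=k-1$ \cite[Lemma 3.2.2]{GG}. In particular, wedge powers commute with change of scalars. We identify a linear form $u$ on $\ext^kQ$ with the tensor in $\ext^kV$ having coordinates $u_I=u(x_I)$. The \emph{cocircuit vectors} of a tensor $u\in\ext^kV$ are
\[
\beta_K(u)=\sum_{i\notin K}u_{K+i}\,e_i,\qquad |K|=k-1.
\]
Since $u(f\wedge x_K)=\langle\beta_K(u),f\rangle$, we have
\begin{equation}\label{eq:forms}
(\ext^kQ)^\vee=\{u\in\ext^kV : \beta_K(u)\in Q^\vee\text{ for all }K\}.
\end{equation}

\subsection{Circuits and incidence}\label{sec:circuits}

The \emph{bend relations} of a sum say that any one term can be omitted. For $w\in\ext^dV$, the module $Q_w$ is the quotient of $V^\vee$ by the bend relations of the \emph{circuit vectors} $\alpha_A=\sum_{i\in A}w_{A-i}x_i$, where $|A|=d+1$, and $L_w=Q_w^\vee$. Equivalently, $Q_w$ is defined by the \emph{Cramer inequalities}
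\begin{equation}\label{eq:cramer}
w_B\,x_j\le\sum_{i\in B}w_{B-i+j}\,x_i,\qquad |B|=d,\quad j\notin B.
\end{equation}
By linearity they give, for every $f\in V^\vee$,
\begin{equation}\label{eq:cramer2}
w_B\,f\le\sum_{i\in B}\langle\beta_{B-i}(w),f\rangle\,x_i\qquad\text{in }Q_w.
\end{equation}

For $u\in\ext^kV$, write $u\preceq w$ if $u$ is a linear form on $\ext^kQ_w$. By \eqref{eq:forms}, this means that the sums
\[
\sum_{i\in A\sm K}w_{A-i}\,u_{K+i},\qquad |A|=d+1,\quad |K|=k-1,
\]
satisfy their bend relations. These are the tropical incidence relations. The \emph{Pl\"ucker relations} are the condition $w\preceq w$, and a nonzero $w$ satisfying them is a \emph{tropical Pl\"ucker vector} of rank $d$; then $L_w$ is a \emph{tropical linear space}. Define $\star w\in\ext^{n-d}V$ by $(\star w)_{[n]\sm I}=w_I$. Taking complements of $A$ and $K$ shows that
\begin{equation}\label{eq:star}
u\preceq w\iff\star w\preceq\star u.
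\end{equation}
In particular, $\star$ preserves tropical Pl\"ucker vectors.

\subsection{Change of scalars}

A \emph{point} of $S$ is a homomorphism $\rho:S\to T$ to a totally ordered idempotent semifield. It need not be injective or surjective, but it sends nonzero elements to nonzero elements. We write $M_T=M\otimes_ST$, and $tm$ for $m\otimes t$.

\begin{lemma}\label{lem:descent}
Let $\rho:S\to T$ be a point, $m,m_1,\dots,m_k\in M$ and $t_1,\dots,t_k\in T$. Then $m\le\sum t_im_i$ in $M_T$ if and only if there are $s_i\in S$ with $\rho(s_i)\le t_i$ and $m\le\sum s_im_i$ in $M$. In particular, nonzero elements of $M$ remain nonzero in $M_T$.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. For the converse, define $\phi:M\times T\to\B$ by setting $\phi(m',t)=0$ exactly when $t=0$ or there are $s_i\in S$ with $\rho(s_i)t\le t_i$ and $m'\le\sum s_im_i$. Adding the witnesses $s_i$ shows that $\phi$ is additive in $m'$. It is monotone in $t$, hence additive in $t$ because $T$ is totally ordered. It vanishes when either argument does, and rescaling the witnesses gives $\phi(sm',t)=\phi(m',\rho(s)t)$. So $\phi$ induces an additive map $M_T\to\B$. This map kills each $t_im_i$, and therefore everything below their sum. Thus $\phi(m,1)=0$.
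\end{proof}

Let $T$ be totally ordered and let $D\subset T$ be a down-set containing $0$. There is a totally ordered semifield $T'\supset T$ with an element $\tau$ that \emph{realizes} $D$, meaning that $\tau$ is greater than every element of $D$ and less than every element of $T\sm D$. This follows from the compactness theorem, since finitely many of these conditions can be met in any nontrivial divisible ordered group containing $T^\times$. Several down-sets can be realized at once in the same way.

For $c\in T$ we write $c^+$ for an element realizing $\{s\in T:s\le c\}$, and we call $\epsilon=0^+$ an \emph{infinitesimal} over $T$. If $M$ is a $T$-module and $t_i\in\{c_i,c_i^+\}$, then Lemma \ref{lem:descent} gives
\begin{equation}\label{eq:drop}
m\le\sum t_im_i\ \text{ in }M_{T'}\quad\Longrightarrow\quad m\le\sum c_im_i\ \text{ in }M.
\end{equation}

The next lemma is a module version of the classical fact that an abelian lattice-ordered group embeds in a product of totally ordered ones. Let $\cO_S$ be the semiring $\{s\in S:s\le1\}$. Its ideals are the nonempty down-sets closed under addition.

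\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Let $\mathfrak a$ be an ideal of $\cO_S$. If every point of $S$ sends some element of $\mathfrak a$ to $1$, then $1\in\mathfrak a$.
\item If $m,m'\in M$ satisfy $m\le m'$ in $M_T$ for every point, then $m\le m'$ in $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $\mathfrak a$ lies in a maximal ideal $\mathfrak p$, and as for rings the set $H=\cO_S\sm\mathfrak p$ is closed under multiplication. The relation ``$hs\le s'$ for some $h\in H$'' is a preorder on $S$ compatible with both operations. The associated equivalence relation is thus a congruence. Its quotient $T$ is a semifield, since $0\notin H$. For nonzero $s,s'$, the elements $s/(s+s')$ and $s'/(s+s')$ have sum $1$, so one of them, say $h=s'/(s+s')$, lies in $H$. Then $hs\le s'$, so $T$ is totally ordered. An element of $\mathfrak a$ mapping to $1$ in $T$ would lie above an element of $H$, which is impossible as $\mathfrak p$ is a down-set.

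(2) Apply (1) to $\{h\in\cO_S:hm\le m'\}$. Given a point $\rho$, Lemma \ref{lem:descent} provides $s$ with $m\le sm'$ and $\rho(s)\le1$, and we can take $h=(1+s)^{-1}$.
\end{proof}

\section{The dimension of an idempotent module}

In this section we define dimension, compare it with familiar invariants, and bound it for the modules $Q_w$. All modules in this section are finitely generated.

\subsection{Irredundant families}

\begin{definition}
A family $m_1,\dots,m_k$ is \emph{irredundant} if $m_j\not\le\sum_{i\ne j}m_i$ for every $j$. The \emph{dimension} $\dim M$ of an $S$-module $M$ is the largest size of an irredundant family in $M_T$, over all points $S\to T$.
\end{definition}

The largest size of an irredundant family in a semilattice is classically called its breadth \cite{Birkhoff}, so dimension is breadth maximized over changes of scalars. It does not increase under quotients or changes of scalars, and it vanishes only for $M=0$.

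Suppose that $x_1,\dots,x_n$ generate $M$. Each member of an irredundant family in $M_T$ is a sum of terms $t_ix_i$. One of these terms is not below the sum of the other members, and substituting it for that member keeps the family irredundant. Two multiples of the same $x_i$ are comparable. So in computing $\dim M$ we need only consider families $(t_ix_i)_{i\in F}$ with $F\subset[n]$ and $t_i\in T^\times$, and in particular $\dim M\le n$.

The \emph{tropical rank} of a matrix over a totally ordered semifield is the largest size of a square submatrix whose permanent has a nonzero term strictly greater than all its other terms. For a real matrix it is the topological dimension of the column span \cite{DSS}.

\begin{proposition}\label{prop:compare}
\begin{enumerate}
\item The dimension of a $\B$-module is the largest length of a chain $0<m_1<\dots<m_k$ in it.
\item If $S$ is totally ordered and $Q\subset S^r$ is spanned by the columns $x_j$ of a matrix $(a_{ij})$, then $\dim Q$ is the tropical rank of this matrix.
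\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $(t_ix_i)$ is irredundant and is listed by decreasing $t_i$, then the partial sums of the $x_i$ strictly increase. Conversely, given a chain, choose $t_1>\dots>t_k$ in $\T^\times$. The family $(t_im_i)$ is irredundant by Lemma \ref{lem:descent}.

(2) Let $(t_jx_j)_{j\in F}$ be irredundant in $Q_T$. By Lemma \ref{lem:descent}, it remains irredundant in $T^r$. So each member is strictly greater than the sum of the others in some row, and these rows are distinct. The corresponding term of the permanent is nonzero and strictly greatest after applying $\rho$, hence also before.

For the converse we use a standard scaling argument. Take a $k\times k$ submatrix whose diagonal gives the strictly greatest term, and scale the rows so that $a_{ii}=1$. Extend $S^\times$ to the lexicographically ordered group $S^\times\times\mathbb Z$, and let $\delta>1$ generate the second factor. Give the arc $i\to j$, for $i\ne j$, the weight $\delta a_{ij}$. Every cycle has weight less than $1$, so there is a greatest weight $t_i\ge1$ of a possibly empty walk starting at $i$. Then $t_i\ge\delta a_{ij}t_j$, and so $t_i>a_{ij}t_j$ for $j\neq i$. Hence $t_1x_1,\dots,t_kx_k$ is irredundant.
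\end{proof}

\subsection{Two properties shared with vector spaces}

\begin{lemma}\label{lem:drop}
If $m\in M$ is nonzero, then $\dim(M/m)\le\dim M-1$.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_k\in M_T$ have irredundant images in $(M/m)_T$, and let $\epsilon$ be an infinitesimal over $T$. We claim that $m,\epsilon m_1,\dots,\epsilon m_k$ is irredundant. If $m\le\sum\epsilon m_i$, then $m=0$ in $M_T$ by \eqref{eq:drop}, contrary to Lemma \ref{lem:descent}. If $\epsilon m_j\le m+\sum_{i\ne j}\epsilon m_i$, we reduce modulo $m$, divide by $\epsilon$ and apply \eqref{eq:drop} to get $m_j\le\sum_{i\ne j}m_i$ in $(M/m)_T$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:line}
If $\dim M\le1$, then any two nonzero elements of $M$ are proportional, so $M$ is cyclic.
\end{lemma}

\begin{proof}
Let $m,m'\ne0$. It suffices to show that the ideal
\[
\mathfrak a=\{h\in\cO_S: hm'\le sm\le m'\text{ for some }s\in S\}
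\]
contains $1$. Fix a point $\rho:S\to T$ and put $U=\{t\in T:m'\le tm\text{ in }M_T\}$. This is an up-set not containing $0$. Let $\tau$ realize $T\sm U$. By Lemma \ref{lem:descent} we cannot have $m'\le\tau m$. Since $\dim M\le1$, it follows that $m\le\tau^{-1}m'$. The same lemma now gives $t\in T^\times$ with $t\ge\tau$ and $m\le t^{-1}m'$ in $M_T$. Then $t\in U$, so $m'=tm$ in $M_T$.

Applying the lemma to $\rho$, we find $s,s'\in S^\times$ with $m'\le sm$, $m\le s'm'$ and $\rho(ss')\le1$. The element $h=(1+ss')^{-1}$ satisfies $\rho(h)=1$ and $hm'\le(s')^{-1}m\le m'$. So Lemma \ref{lem:local}(1) applies.
\end{proof}

\subsection{The quotient defined by a tensor}

The following argument uses the familiar device of a basis of greatest weight. It does not need the Pl\"ucker relations.

\begin{proposition}\label{prop:Qw}
Let $w\in\ext^dV$ be nonzero.
\begin{enumerate}
\item We have $\dim Q_w\le d$.
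\item If $f,g\in V^\vee$ satisfy $\langle\beta_K(w),f\rangle\le\langle\beta_K(w),g\rangle$ for all $K$, then $f\le g$ in $Q_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the definition of dimension and Lemma \ref{lem:local}(2), we may work over a totally ordered $T$. Let $\epsilon$ be an infinitesimal over $T$. Given a linear form $g$, put $h=g+\epsilon\sum_i x_i$. Its coefficients $h_i$ are nonzero. Choose $B$ maximizing $w_Bh^B$. Then $w_B\ne0$, and $w_{B-i+j}h_j\le w_Bh_i$ for $i\in B$ and $j\notin B$. Hence $\langle\beta_{B-i}(w),h\rangle=w_Bh_i$. For $f$ as in (2), inequality \eqref{eq:cramer2} gives $f\le\sum_{i\in B}h_ix_i$. By \eqref{eq:drop},
\[
f\le\sum_{i\in B}g_ix_i\le g,
\]
which proves (2). Taking $f=g$ shows that every sum $\sum g_ix_i$ equals the sum of $d$ of its terms, which proves (1).
\end{proof}

\begin{corollary}\label{cor:recognize}
Let $Q$ be a quotient of $V^\vee$ and $u$ a nonzero linear form on $\ext^dQ$. If the Cramer inequalities of $u$ hold in $Q$, then $u$ is a tropical Pl\"ucker vector and $Q=Q_u$.
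\end{corollary}

\begin{proof}
By hypothesis $Q$ is a quotient of $Q_u$. So $u$ is a linear form on $\ext^dQ_u$, that is, $u\preceq u$. If $f=g$ in $Q$, then every $\beta_K(u)$ takes the same value on $f$ and $g$ by \eqref{eq:forms}. Thus $f=g$ in $Q_u$ by Proposition \ref{prop:Qw}(2).
\end{proof}

\section{Top exterior powers of arbitrary quotients}

We now prove the main theorem, and then apply it to the modules $Q_w$ and to submodules of $V$.

\subsection{Recognizing valuated matroids}

\begin{theorem}\label{thm:main}
Let $Q$ be a quotient of $V^\vee$ with $\dim Q\le d$.
\begin{enumerate}
\item The module $\ext^dQ$ is cyclic, and $\ext^kQ=0$ for $k>d$.
\item The following are equivalent:
\begin{enumerate}
\item $\ext^dQ$ is free of rank one;
\item $\ext^dQ$ admits a nonzero linear form;
\item $Q=Q_w$ for a tropical Pl\"ucker vector $w\in\ext^dV$.
\end{enumerate}
When they hold, $\dim Q=d$ and $(\ext^dQ)^\vee=Sw$.
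\item If $d\ge1$, every nonzero linear form on $\ext^{d-1}Q$ is a tropical Pl\"ucker vector.
\end{enumerate}
\end{theorem}

We first give examples showing that the degrees cannot be lowered. The first two are defined over $\B$. They give examples of the same dimension over every $S$, because there are homomorphisms $\B\to S\to\B$ composing to the identity.

\begin{example}\label{ex:pentagon}
The quotient in \cite[Example 6.1.2]{GG} has $n=3$ and relations $x_3\le x_2\le x_1+x_3$. Its second wedge power is free of rank one, with dual spanned by $w=e_{12}+e_{13}$. It differs from $Q_w$, in which $x_2=x_3$. As a lattice it is the pentagon, so it has dimension $3$. Thus (2) has no analogue in degree $d-1$.
\end{example}

\begin{example}\label{ex:six}
Let $u\in\ext^3\B^6$ be the sum of all $e_I$ except those with $I=123,124,345$. It violates the Pl\"ucker relation with $A=1345$ and $K=12$, whose only nonzero term is $u_{134}u_{125}$. Let $Q$ be the image of $V^\vee$ under the map with components $\beta_K(u)$, so that $u$ is a linear form on $\ext^3Q$. The sets $H_K$ of zero coordinates of the $\beta_K(u)$ are
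\[
H_{12}=1234,\quad H_{13}=H_{23}=123,\quad H_{14}=H_{24}=124,\quad H_{34}=H_{35}=H_{45}=345,
\]
and $H_K=K$ otherwise. We have $x_j\le\sum_{i\in X}x_i$ in $Q$ exactly when every $H_K$ containing $X$ contains $j$. So $Q$ is the lattice of intersections of the $H_K$, including $[6]$. A longest chain is $\varnothing,1,12,123,1234,[6]$, and $\dim Q=5$.

The inequalities $x_2\le x_1+x_3$, $x_2\le x_1+x_4$ and $x_4\le x_3+x_5$ give $x_{123}=x_{124}=x_{345}=0$. If $K$ is $15$, $25$, $34$ or a pair containing $6$, then $H_K$ is maximal among the sets above. For $j,l\notin H_K$ we then have $x_l\le x_j+\sum_{i\in H_K}x_i$, and wedging with $x_K$ and using symmetry gives $x_{K+l}=x_{K+j}$. This identifies all monomials containing $x_6$. Each of the remaining seven contains $x_{15}$, $x_{25}$ or $x_{34}$, so it is identified with these too. Hence $\ext^3Q\cong\B$. Thus (3) fails in degree $d-2$, even when that wedge power is free of rank one.
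\end{example}

\begin{example}
Over $\T$, one cannot replace $\dim Q$ by the topological dimension of $Q^\vee$. Add to Example \ref{ex:pentagon} the relation $x_2\le x_3+cx_2$, where $0<c<1$. Now $Q^\vee=\{v:v_2=v_3\}$ is two-dimensional, and still $\ext^2Q\cong\T$. But $Q_\B$ is again the pentagon, so $\dim Q=3$.
\end{example}

Each part of the theorem rests on one of the next three lemmas.

\begin{lemma}\label{lem:cyclic}
If $\dim Q\le d$, then $\ext^kQ=0$ for $k>d$ and $\ext^dQ$ is cyclic.
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$ we have $Q=0$ and $\ext^0Q=S$. Let $d\ge1$. Since $x_i\wedge x_i=0$, the submodule $x_i\wedge\ext^{k-1}Q$ of $\ext^kQ$ is a quotient of $\ext^{k-1}(Q/x_i)$. Either $x_i=0$, or $\dim(Q/x_i)\le d-1$ by Lemma \ref{lem:drop}. In both cases this submodule is zero for $k>d$ and cyclic for $k=d$. This gives the vanishing, and it shows that two nonzero monomials of degree $d$ with a common index are proportional.

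For $d=1$, cyclicity is Lemma \ref{lem:line}. Let $d\ge2$, and let $x_I,x_J$ be nonzero monomials of degree $d$ with $I\cap J=\varnothing$. Kill the elements $x_j$, $j\in J$, one at a time. Each is nonzero modulo the previous ones, since $x_J\ne0$. By Lemma \ref{lem:drop}, the final quotient of $Q$ is zero. So a linear map on $Q$ that kills all these $x_j$ is zero. Now fix $i\in I$. Multiplication by $x_{I-i}$ does not kill $x_i$, and hence $x_{I-i+j}\ne0$ for some $j\in J$. This monomial shares an index with both $x_I$ and $x_J$, so all three are proportional.
\end{proof}

\begin{lemma}\label{lem:cramer}
If $\dim Q\le d$ and $u$ is a linear form on $\ext^dQ$, then the Cramer inequalities of $u$ hold in $Q$.
\end{lemma}

\begin{proof}
Fix $B$ and $j\notin B$. We may assume that $u_B=1$ and, by Lemma \ref{lem:local}(2), that $S$ is totally ordered. Put $c_i=u_{B-i+j}$ for $i\in B$, and extend scalars to adjoin elements $c_i^+$. One of the $d+1$ elements
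\[
x_j,\qquad c_i^+x_i\quad(i\in B)
\]
lies below the sum of the others. It is not $c_i^+x_i$, because the linear form $\beta_{B-i}(u)$ takes the value $c_i^+$ on this element and the smaller value $c_i$ on the sum of the others. So $x_j\le\sum c_i^+x_i$, and \eqref{eq:drop} gives $x_j\le\sum c_ix_i$.
\end{proof}

For the third lemma we use two results on matroid polytopes. A nonzero $u\in\ext^k\T^n$ is a tropical Pl\"ucker vector if, for every $t\in(\T^\times)^n$, the sets $I$ maximizing $u_It^I$ are the bases of a matroid \cite[Theorem 6.30]{Murota}. A nonempty family of $k$-sets is the set of bases of a matroid if every edge of the convex hull of its indicator vectors is parallel to some $e_i-e_j$ \cite[Theorem 4.1]{GGMS}. Perturbing $t$ so as to select one edge, we obtain the following statement for $T=\T$.
\begin{itemize}
\item[($*$)] If a nonzero $u\in\ext^kT^n$ is not a tropical Pl\"ucker vector, then for some $t\in(T^\times)^n$ the maximum of $u_It^I$ is attained at exactly two sets $I_1,I_2$, and $|I_1\sm I_2|\ge2$.
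\end{itemize}
For fixed $n$, $k$ and support of $u$, this is a first-order statement about the ordered group $T^\times$. The theory of nontrivial divisible ordered abelian groups is complete \cite[\S3.1]{Marker}, so ($*$) holds whenever $T^\times$ is such a group.

\begin{lemma}\label{lem:gap}
If a nonzero linear form $u$ on $\ext^kQ$ is not a tropical Pl\"ucker vector, then $\dim Q\ge k+2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(2), some Pl\"ucker relation fails at some point $S\to T$. Enlarging $T$, we may assume that $T^\times$ is nontrivial and divisible. Apply ($*$), and rescale the $x_i$ and $u$ so that $u_{I_1}=u_{I_2}=1$ and all other coordinates are less than $1$. Let $I\in\{I_1,I_2\}$ and $i\in I$. Since $|I_1\sm I_2|\ge2$, the linear form $\beta_{I-i}(u)$ on $Q_T$ takes the value $1$ on $x_i$ and smaller values on all other $x_l$. So the family $(x_i)_{i\in I_1\cup I_2}$ is irredundant, and it has at least $k+2$ members.
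\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Lemma \ref{lem:cyclic}, and (3) follows from Lemma \ref{lem:gap}. In (2), clearly (a) implies (b), and (b) implies (c) by Lemma \ref{lem:cramer} and Corollary \ref{cor:recognize}. If (c) holds, then $w$ is a nonzero linear form on the cyclic module $\ext^dQ$. It sends a generator to a unit, so it is an isomorphism onto $S$. This gives (a) and $(\ext^dQ)^\vee=Sw$. Finally, $\dim Q<d$ would force $\ext^dQ=0$ by (1).
\end{proof}

\subsection{The Pl\"ucker relations revisited}

For $w\in\ext^dV$, let $\Pl(w)$ be the congruence on $S$ generated by identifying the two sides of each Pl\"ucker relation evaluated at $w$.

\begin{theorem}\label{thm:tensor}
Let $w\in\ext^dV$ be nonzero, with $d\ge1$. Then $\ext^dQ_w\cong S/\Pl(w)$. Moreover, the following are equivalent:
\begin{enumerate}
\item $w$ is a tropical Pl\"ucker vector;
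\item $\ext^dQ_w$ admits a nonzero linear form;
\item $\ext^{d-1}Q_w$ admits a nonzero linear form.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $w$ is a form as in (2). If $u$ is a form as in (2), then $u(x_i\wedge-)$ is a form as in (3) for some $i$. Suppose that $u$ is a form as in (3). By \eqref{eq:star}, $\star w$ is a nonzero linear form on $\ext^{n-d}Q_{\star u}$. Since $\dim Q_{\star u}\le n-d+1$, Theorem \ref{thm:main}(3) shows that $\star w$ is a tropical Pl\"ucker vector. Hence so is $w$.

By Proposition \ref{prop:Qw} and Theorem \ref{thm:main}(1), we have $\ext^dQ_w\cong S/\theta$ for a congruence $\theta$. A homomorphism of idempotent semifields $\rho:S\to S'$ factors through $S/\theta$ exactly when $\Hom_S(S/\theta,S')\ne0$, that is, when $\ext^dQ_{\rho(w)}$ has a nonzero linear form. By the equivalence just proved, this happens exactly when $\rho$ factors through $S/\Pl(w)$. Each of $S/\theta$ and $S/\Pl(w)$ is either zero or an idempotent semifield that can serve as $S'$. So each of the two congruences contains the other.
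\end{proof}

Over $\T$ there are therefore three possibilities. The module $\ext^dQ_w$ is $\T$ if $w$ is a valuated matroid, it is $\B$ if $w$ is not one but its support is a matroid, and it is $0$ otherwise.

\begin{remark}
\begin{enumerate}
\item The degree $d-1$ is optimal for all $d\ge2$. Let $u=e_1\wedge\dots\wedge e_{d-2}$ and $w=u\wedge(e_{d-1}\wedge e_d+e_{d+1}\wedge e_{d+2})$. The support of $w$ is not a matroid. But $u\preceq w$, since none of $x_1,\dots,x_{d-2}$ occurs in a circuit vector of $w$.
\item Together with Theorem \ref{thm:main}(3), the theorem says that nonzero tensors of consecutive degrees satisfying the incidence relations are both tropical Pl\"ucker vectors. Over $\T$ this was known when one of them is assumed to be a tropical Pl\"ucker vector \cite[Lemma 6.5]{FM}, and when all coordinates of both are nonzero \cite[\S3]{JLLO}.
\end{enumerate}
\end{remark}

\subsection{Submodules and duality}

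To restate the main theorem for submodules, we need generators for $L_w$. For totally ordered $S$, Murota and Tamura proved that the cocircuit vectors of a tropical Pl\"ucker vector $w$ span $L_w$; see \cite[Theorem 3.8]{MT} and \cite[Theorem 4.4.3]{GG}. We deduce the general case, together with the duality conjectured in \cite{GG}. The duality was proved over $\B$ in \cite{CGM}, and for totally ordered $S$ its injectivity part is close to the descriptions of $Q_w$ by flats in \cite{MR,JT}. Its surjectivity part is an instance of a known extension property of linear forms (cf.\ \cite{Shitov}), for which we include a short proof.

\begin{proposition}\label{prop:dual}
Let $w$ be a tropical Pl\"ucker vector over any idempotent semifield. Then the $\beta_K=\beta_K(w)$ span $L_w$, and the natural map $Q_w\to L_w^\vee$ is an isomorphism.
\end{proposition}

\begin{proof}
The semifield $S$ is a distributive lattice, with $\inf(a,b)=(a^{-1}+b^{-1})^{-1}$ for $a,b\ne0$, and points preserve finite infima. Given $v\in L_w$ and $\beta_K\ne0$, let $c_K$ be the infimum of $v_j/w_{K+j}$ over the support of $\beta_K$. At each point, $c_K$ is the greatest scalar with $c_K\beta_K\le v$, so $v=\sum c_K\beta_K$ there by the totally ordered case. By Lemma \ref{lem:local}(2), this equality holds over $S$.

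Injectivity of $Q_w\to L_w^\vee$ follows from Proposition \ref{prop:Qw}(2). For surjectivity, let $\lambda\in L_w^\vee$, and ignore the coordinates $j$ that vanish on $L_w$. For $j$ in the support of $\beta_K$, put $\gamma_{j,K}=\beta_K/w_{K+j}\ge e_j$. Let $f=\sum f_jx_j$ with $f_j=\inf_K\lambda(\gamma_{j,K})$. Then $f\le\lambda$ on each $\beta_K$, hence on $L_w$. On the other hand, for $v\in L_w$ and any choice $j\mapsto K_j$ we have $v\le\sum v_j\gamma_{j,K_j}$, so $\lambda(v)\le\sum v_j\lambda(\gamma_{j,K_j})$. Taking the infimum over all choices and using distributivity gives $\lambda(v)\le\langle v,f\rangle$.
\end{proof}

For a submodule $L\subset V$, equation \eqref{eq:forms} suggests defining $\ext^kL$ as the module of tensors in $\ext^kV$ whose cocircuit vectors all lie in $L$. Over a field, the same condition with signs describes the usual exterior power.

\begin{corollary}
Let $S$ be totally ordered, let $L\subset V$ be any submodule, and let $d$ be the largest tropical rank of a matrix with rows in $L$. Then $L$ is a tropical linear space if and only if $\ext^dL\ne0$. If $d\ge1$, the nonzero elements of $\ext^{d-1}L$ are exactly the Pl\"ucker vectors of the tropical linear spaces of rank $d-1$ contained in $L$.
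\end{corollary}

\begin{proof}
Let $0\ne u\in\ext^kL$ with $k\in\{d-1,d\}$, and let $v\in L$. Let $Q$ be the column span of the matrix whose rows are $v$ and the $\beta_K(u)$. Then $v\in Q^\vee$, $u\in(\ext^kQ)^\vee$, and $\dim Q\le d$ by Proposition \ref{prop:compare}. By Theorem \ref{thm:main}, $u$ is a tropical Pl\"ucker vector, and $L_u\subset L$ by Proposition \ref{prop:dual}. If $k=d$, then also $Q=Q_u$, so $v\in L_u$. Hence $L=L_u$ in this case.

Conversely, if $w$ is a tropical Pl\"ucker vector of rank $k$ with $L_w\subset L$, then $w\in\ext^kL$. If $L=L_w$, then the column span of any matrix with rows in $L$ is a quotient of $Q_w$, and it is $Q_w$ itself for the matrix of cocircuit vectors. So $k=\dim Q_w=d$.
\end{proof}

\section{An integral criterion}

Over a valued field, every finitely generated module over the valuation ring that spans a given $d$-dimensional vector space is free of rank $d$, and so its $d^{\text{th}}$ exterior power is free of rank one. In this section we show that the tropical version of this property can replace the hypothesis on dimension.

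\subsection{Wedge powers of integral models}

\begin{definition}
An \emph{integral model} of a quotient $Q$ is the $\cO_T$-submodule $\Lambda\subset Q_T$ generated by elements $y_i=t_ix_i$, where $S\to T$ is a point and $t_1,\dots,t_n\in T^\times$. Its wedge powers are taken over $\cO_T$, relative to the generators $y_i$.
\end{definition}

\begin{theorem}\label{thm:integral}
Let $Q$ be any quotient of $V^\vee$ and let $1\le d\le n$. Then $Q=Q_w$ for a tropical Pl\"ucker vector $w\in\ext^dV$ if and only if $\ext^d\Lambda$ is free of rank one for every integral model $\Lambda$ of $Q$.
\end{theorem}

\begin{proof}
Suppose that $Q=Q_w$. After changing scalars and rescaling, we may assume that $S=T$, that $y_i=x_i$, and that the greatest coordinate of $w$ is $w_B=1$. Then $w$ defines a linear map $\ext^d\Lambda\to\cO_T$ sending $x_B$ to $1$, so it suffices to show that $x_B$ generates.

First let $w_I=0$. Choose $B'$ with $w_{B'}\ne0$ and $|B'\cap I|$ maximal, and let $j\in I\sm B'$. The circuit vector $\alpha_{B'+j}$ is nonzero and supported in $I$. If its greatest coefficient is at $i$, then $x_i\le\sum_{l\in I-i}x_l$ in $\Lambda$. Wedging with $x_{I-i}$ gives $x_I=0$.

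Next let $w_I\ne0$ with $I\ne B$. Choose $j\in B\sm I$ and put $A=I+j$. For $k\in A\cap B$, the Pl\"ucker relation for $A$ and $B-k$ gives
\[
w_{A-k}\le\sum_{i\in I\sm B}w_{A-i}w_{B-k+i}\le\sum_{i\in I\sm B}w_{A-i}.
\]
So the greatest coefficient of $\alpha_A$ is $w_J$ for some $J=A-i$ with $i\in I\sm B$. The bend relations of $\alpha_A/w_J$ hold in $\Lambda$, and wedging them with $x_{I-i}$ gives $x_I=(w_I/w_J)x_J$. Since $|J\sm B|<|I\sm B|$, induction shows that $x_I\in\cO_Tx_B$.

For the converse, fix a point $S\to T$. For the model with all $t_i=1$, choose an isomorphism $\ext^d\Lambda\to\cO_T$, $x_I\mapsto u_I$. Every relation of $Q_T$ can be scaled to a relation of $\Lambda$, so $u$ is a nonzero linear form on $\ext^dQ_T$. We claim that its Cramer inequalities hold in $Q_T$.

Fix $B$ and $j\notin B$, assume $u_B=1$, and put $c_i=u_{B-i+j}$. Choose $T'\supset T$ containing elements $c_i^+$, and then $T''\supset T'$ containing an infinitesimal $\epsilon$ over $T'$. Now let $\Lambda$ be the model over $\cO=\cO_{T''}$ with
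\[
t_j=1,\qquad t_i=c_i^+\ \ (i\in B),\qquad t_k=\epsilon\ \ (k\notin B+j).
\]
We have $u_It^I\le t^B$ for all $I$, so $u/t^B$ is a linear map $\ext^d\Lambda\to\cO$ sending $y_B$ to $1$. As $\ext^d\Lambda$ is free of rank one, it is generated by $y_B$.

There is a nonzero linear form $u'$ on $\ext^{d-1}Q_{T''}$ that kills all monomials containing $x_j$. Indeed, take $u(x_j\wedge-)$ if this is nonzero, and otherwise take $u(x_i\wedge-)$ for some $i\in B$. Scale $u'$ so that its greatest value on the monomials $y_K$ is $1$. Put $z=\sum_{l\ne j}y_l$, and let $N$ be the quotient of $\Lambda$ by the congruence $m\sim m'\Leftrightarrow m+z=m'+z$. We denote classes in $N$ by bars. Set
\[
\phi(y_I)=\begin{cases}u'(y_{I-j})\,\bar y_j&\text{if }j\in I,\\0&\text{otherwise.}\end{cases}
\]
For an $\cO$-linear combination $f$ of the $y_l$ and for $|K|=d-1$, we have
\[
\phi(f\wedge y_K)=\begin{cases}u'(f\wedge y_{K-j})\,\bar y_j&\text{if }j\in K,\\u'(y_K)\,\bar f&\text{otherwise.}\end{cases}
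\]
Both expressions depend only on the class of $f$ in $\Lambda$, so $\phi$ is a well-defined map $\ext^d\Lambda\to N$. It kills the generator $y_B$, and its image contains $\bar y_j$. Hence $\bar y_j=0$, that is, $y_j\le z$. Two applications of \eqref{eq:drop} give $x_j\le\sum_{i\in B}c_ix_i$ in $Q_T$, which proves the claim.

By Corollary \ref{cor:recognize}, $u$ is a tropical Pl\"ucker vector and $Q_T=Q_u$. This holds at every point, so $\dim Q\le d$. By Theorem \ref{thm:main}, the module $\ext^dQ$ has a generator $m$, and $m$ is a basis of $(\ext^dQ)_T$ at every point. If $sm=s'm$, then $s$ and $s'$ agree at every point, so $s=s'$. Thus $\ext^dQ$ is free of rank one, and Theorem \ref{thm:main}(2) completes the proof.
\end{proof}

\section{Beyond semifields}

The module $Q_w$ and the Pl\"ucker relations make sense over any idempotent semiring $R$. We conclude by determining when the theorem of \cite{GG} remains true in this setting.

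\subsection{The admissible base semirings}

The usual replacement for a nonzero tensor is a \emph{unimodular} one, meaning that $1$ is a linear combination of its coordinates.

\begin{theorem}\label{thm:base}
For an idempotent semiring $R$, the following are equivalent.
\begin{enumerate}
\item For all $1\le d\le n$, a unimodular $w\in\ext^dR^n$ satisfies the Pl\"ucker relations if and only if $\ext^dQ_w\cong R$.
\item For every $a\in R$ there are $r,s\in R$ with $ra+s=1$ and $sa^2=0$.
\end{enumerate}
\end{theorem}

Condition (2) holds for products of idempotent semifields, for Boolean algebras, and for the chain $\{0<\eta<1\}$ with $\eta^2=0$. A nonzero semiring without zero divisors satisfies it only if it is a semifield. In particular it fails for $\cO_\T$, so in Theorem \ref{thm:integral} it matters that an integral model inherits all the relations of $Q_T$.

\begin{proof}
Assume (1). For $b\le a^2$, the tensor
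\[
w=e_{12}+a(e_{13}+e_{14}+e_{23}+e_{24})+be_{34}
\]
satisfies the Pl\"ucker relations. Put $x=x_{12}$ and $y=x_{34}$. The presentation of \S\ref{sec:wedge} identifies the other four monomials with $ax$, and then reduces to
\[
\ext^2Q_w=\langle\,x,y\mid y\le a^2x,\ ay=abx\,\rangle.
\]
This module is free of rank one and the linear form $w$ on it is surjective, so $w$ is an isomorphism. Hence $y=bx$. We extract two consequences, using the following observation. Let $D\subset Rx\oplus Ry$ be a nonempty down-set closed under addition. If $D$ contains both sides or neither side of each scalar multiple of each defining relation, then $D$ is a union of congruence classes.

First suppose that $a\ge1$, and take $b=1$. The relation $ay=ax$ then implies the other one. The observation applies to
\[
D=\{px+qy: p\le1,\text{ and }q\le ra\le1\text{ for some }r\},
\]
since each of $cax$ and $cay$ lies in $D$ exactly when $ca\le1$. As $x\in D$, we get $y\in D$, so $ra=1$ for some $r$. Thus every element above $1$ is a unit.

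Now let $a$ be arbitrary, and take $b=0$. The observation applies to
\[
D=\{qy: q\le ra+s\text{ for some }r,s\text{ with }sa^2=0\},
\]
since $cay\in D$, and each of $cy+ca^2x$ and $ca^2x$ lies in $D$ exactly when $ca^2=0$. As $y$ is congruent to $0$, we get $1\le ra+s$ with $sa^2=0$. So $ra+s$ is a unit, and dividing by it gives (2).

Conversely, assume (2). Equalities in an $R$-module can be tested after localizing at the maximal ideals, because $\{r:rm=rm'\}$ is an ideal. This applies to the Pl\"ucker relations. When they hold, it also applies to the injectivity of the surjection $w:\ext^dQ_w\to R$. So we may replace $R$ by such a localization. By (2), the nonunits now form an ideal $\mathfrak m$ of elements of square zero, and $\mathfrak m^2=0$ since $aa'\le(a+a')^2$. Anything above a unit has nonzero square and is thus a unit. Hence sending units to $1$ and $\mathfrak m$ to $0$ is a homomorphism $R\to\B$.

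Let $\cB$ be the nonempty set of those $I$ for which $w_I$ is a unit. Suppose that $w$ satisfies the Pl\"ucker relations or that $\ext^dQ_w\cong R$. In either case, passing to $\B$ and using Theorem \ref{thm:tensor} shows that $\cB$ is the set of bases of a matroid. Fix $B\in\cB$ and scale so that $w_B=1$. Let $\ell(I)=\min_{B'\in\cB}|I\sm B'|$. Using only that $\cB$ is a matroid, we claim that in $\ext^dQ_w$
\begin{equation}\label{eq:local}
x_I=w_Ix_B\ \text{ if }\ell(I)\le1,\qquad x_I=0\ \text{ if }\ell(I)\ge2.
\end{equation}
We adapt the argument of \cite[\S6.1]{GG}. If $|I\sm J|=1$, wedging the bend relations of $\alpha_{I\cup J}$ with $x_{I\cap J}$ gives $w_Jx_I=w_Ix_J$. Any two bases are joined by a sequence of exchanges, so the first formula follows. For the second we use induction on $\ell(I)$. Choose $B'\in\cB$ nearest to $I$, and $j\in I\sm B'$. Wedging \eqref{eq:cramer} with $x_{I-j}$ gives
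\[
w_{B'}x_I\le\sum_{i\in B'\sm I}w_{B'-i+j}\,x_{I-j+i}.
\]
Each coefficient on the right lies in $\mathfrak m$, by the choice of $B'$. Each monomial on the right lies in $\mathfrak m x_B$, because $\ell(I-j+i)=\ell(I)-1\ge1$. So the right side vanishes, which proves \eqref{eq:local}.

In particular $x_B$ generates $\ext^dQ_w$. If $w$ satisfies the Pl\"ucker relations, it is a linear form sending $x_B$ to $1$, hence an isomorphism. Suppose instead that there is an isomorphism $u:\ext^dQ_w\to R$, scaled so that $u_B=1$. By \eqref{eq:local}, we have $u_I=w_I$ for $\ell(I)\le1$ and $u_I=0$ otherwise. So the unit coordinates of $\star u$ are indexed by the bases of the dual matroid, and \eqref{eq:local} applies to $Q_{\star u}$. By \eqref{eq:star}, $\star w$ is a linear form on $\ext^{n-d}Q_{\star u}$, and therefore $w_I=0$ whenever $\ell(I)\ge2$. Thus $w=u$, and $w\preceq w$ as required.
\end{proof}

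\end{document}
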